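\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\var}{\operatorname{var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\reach}{\operatorname{reach}}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\elim}{ess\,lim}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Ld{\mathcal{L}^d}
\def\Hd{\mathcal{H}^{d-1}}
\def\1{\mathbf{1}}
\def\s{\sigma}
\def\ep{\varepsilon}
\def\co{\overline{O}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{renewal}{Renewal theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Mean curvatures of homogeneous random fractals]{A short proof of the existence of mean Lipschitz-Killing curvatures for homogeneous random fractals}
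\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rataj, Winter and Z\"ahle proved that the expected Lipschitz-Killing curvatures of the parallel sets of a homogeneous random fractal have rescaled limits as the radius tends to zero. We give a short proof under the same hypotheses. The pieces near the boundary of the basic open set are counted by a submultiplicative inequality. The required curvature bound and continuity both follow by writing curvatures as linear combinations of volumes. We also correct the formula for the lattice case.
\end{abstract}

\maketitle

\section{Introduction}

The fractal curvatures of a compact set $F\subset\R^d$ are rescaled limits, as $r\to0$, of the Lipschitz-Killing curvatures $C_k(F(r))$ of its parallel sets. Winter \cite{Wi08} introduced them for self-similar sets and Z\"ahle \cite{Za11} treated random recursive constructions. Both use the renewal method of Lalley \cite{La88} and Gatzouras \cite{Ga00}. For the homogeneous random fractals going back to Hambly \cite{Ha92}, already the almost sure Minkowski content may fail to exist \cite{Tr23}. Expectations behave better. This was shown for the volume in \cite{Za20} and for all curvatures by Rataj, Winter and Z\"ahle \cite{RWZ23}. These authors later extended the result to code tree fractals \cite{RWZ25}, taking a curvature bound from \cite{Za11} and a continuity theorem from \cite{RWZ23} as inputs.

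The purpose of this note is a short proof of the main result of \cite{RWZ23}. Informally, the model is the following. At each step one draws an independent copy of a random system of contracting similarities $(f_1,\dots,f_N)$ with ratios $r_1,\dots,r_N$, and uses it to subdivide all pieces of that step. Let $F$ be the limit set and $F_1,\dots,F_N$ its pieces of the first step. Define $D$ by $\E\sum_i r_i^D=1$, and let $\eta$ be the mean of the distribution $\mu=\E\sum_i r_i^D\1\{|\ln r_i|\in\cdot\}$. The full result is Theorem~\ref{main} below. It contains the following special case.

\begin{thm}\label{special}
Let $F$ satisfy the Uniform Strong Open Set Condition, let $\E N<\infty$ and $k\in\{0,\dots,d\}$. If $k\le d-2$, assume the curvature bound \eqref{strong}, and that almost surely almost all $r>0$ are regular values of the distance function of $F$. Then
\begin{multline*}
\lim_{\delta\to0}\frac1{|\ln\delta|}\int_\delta^1\ep^{D-k}\,\E C_k(F(\ep))\,\frac{d\ep}{\ep}\\
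=\frac1\eta\int_0^1r^{D-k-1}\,\E\Big[C_k(F(r))-\sum_{i:\,r_i\ge r}C_k(F_i(r))\Big]dr .
\end{multline*}
For non-lattice $\mu$, this number is also the essential limit of $\ep^{D-k}\E C_k(F(\ep))$ as $\ep\to0$.
\end{thm}

We keep the framework of \cite{Wi08,Za11,RWZ23}: since curvature measures are local, their expected total masses satisfy a renewal equation with an error coming from boundary pieces. The work lies in checking the hypotheses of the Renewal theorem, and we simplify it in three places.

First, the number of boundary pieces is estimated in \cite{Za20,RWZ23} by means of an identity for Markov stops, an auxiliary stopped subtree and an induction over scales. We observe instead that the words whose pieces are close to the boundary \emph{relative to their own size} form a family closed under taking subwords. Their expected weights are therefore submultiplicative, and a single missing word makes the weights summable (Lemma~\ref{count}). This is a variant of the familiar principle that boundary words avoid a fixed subword, see e.g.\ \cite[Lemma~7.1]{Ol13}.

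Secondly, we quote neither the bound at large radii \cite[Theorem~4.1]{Za11} nor the continuity theorem \cite[Theorem~6.1]{RWZ23}. What is needed of both is read off from one formula, \eqref{inversion}, obtained by the classical device of inverting the Steiner formula. Normal cycles and Federer's convergence theorem are not used. The underlying reach estimate is known, see \cite{Fu85}, \cite{CCLT07} and \cite[Lemma~6.3]{RWZ23}, and we include a direct proof.

Thirdly, we set up the renewal equation for the expectations only, with an arbitrary cut-off $L$, and define its forcing term by the equation itself. Then no exceptional radii have to be followed through the coding tree, and no separate argument is needed to change $L$.

Apart from the definition and basic properties of curvature measures, the proof relies on the Renewal theorem and, for $d\le3$, on Fu's theorem that almost all radii are regular.

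Section~\ref{sec:curv} collects the geometric facts. Section~\ref{sec:model} describes the model and states the theorem, which is proved in Section~\ref{sec:proofs}. In Section~\ref{sec:ex} we deduce Theorem~\ref{special} and test the lattice formula on an example. The Appendix contains the proof of the geometric Lemma~\ref{geom}. Statements from \cite{RWZ23} are quoted according to the arXiv version.

\section{Curvature measures of parallel sets}\label{sec:curv}

\subsection{Definitions and basic properties}
For a nonempty closed set $A\subset\R^d$ let $d_A$ be its distance function and $A(r):=\{d_A\le r\}$. We write $|A|$ for the diameter, $B(x,r)$ for a closed ball and $\kappa_j$ for the volume of the unit ball in $\R^j$. The \emph{reach} of $A$ is the supremum of all $h$ such that each $y$ with $d_A(y)<h$ has a unique nearest point $\Pi_Ay$ in $A$.

Suppose that $\reach A>0$ and $\partial A$ is compact. The \emph{curvature measures} of $A$ are the finite signed measures on $\partial A$ determined by the Steiner formula \cite[Theorem~5.6]{Fe59}: for $0<t<\reach A$ and Borel sets $B$,
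\begin{equation}\label{steiner}
V_t(A,B):=\Ld\{y:0<d_A(y)\le t,\ \Pi_Ay\in B\}=\sum_{k=0}^{d-1}\kappa_{d-k}\,t^{d-k}\,C_k(A,B).
\end{equation}

Now let $K$ be nonempty and compact, and let $P_K(x)$ be the convex hull of the points of $K$ nearest to $x$. A number $r>0$ is a \emph{regular value} of $d_K$ if $x\notin P_K(x)$ whenever $d_K(x)=r$. For $d\le3$ almost every $r>0$ is regular \cite{Fu85}. At a regular value the set $\widetilde{K(r)}:=\overline{K(r)^c}$ has positive reach (see Lemma~\ref{reach}), and one puts
\[
C_k(K(r),\cdot):=(-1)^{d-1-k}\,C_k(\widetilde{K(r)},\cdot),\qquad k=0,\dots,d-1 .
\]
For $k=d-1$ this equals $\frac12\Hd(\partial K(r)\cap\cdot)$. The latter is a finite measure for every $r>0$ and serves as the definition in general. Finally, $C_d(K(r),\cdot):=\Ld(K(r)\cap\cdot)$.

Given $k$, we call $r>0$ \emph{admissible} for $K$ if $k\ge d-1$ or $r$ is a regular value of $d_K$. For all other $r$ we set $C_k(K(r),\cdot):=0$. The variation measure is denoted by $C_k^{\var}$, and an omitted second argument stands for $\R^d$. We use two standard properties, see \cite{Fe59,RZ19}.
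\begin{itemize}
\item \emph{Scaling.} If $g$ is a similarity of ratio $\lambda$, then $C_k((gK)(\lambda r),gB)=\lambda^kC_k(K(r),B)$.
\item \emph{Locality.} If $r$ is admissible for $K$ and $K'$, and $K(r)\cap G=K'(r)\cap G$ for an open set $G$, then $C_k(K(r),\cdot)$ and $C_k(K'(r),\cdot)$ have the same restriction to $G$.
\end{itemize}
Measurability is discussed at the end of the Appendix.

\subsection{Large radii and continuity}
The next lemma, proved in the Appendix, contains all further geometry that we need. Its parts are known from \cite{Za11}, \cite{RWZ23} and \cite{Kn51,St76}, respectively.

\begin{lem}\label{geom}
Let $K\subset\R^d$ be nonempty and compact and $k\in\{0,\dots,d\}$.
\begin{itemize}
\item[(a)] Every $r>\sqrt2|K|$ is a regular value of $d_K$ and satisfies $C_k^{\var}(K(r))\le\gamma r^k$, where $\gamma$ depends only on $d$.
\item[(b)] If $k\ne d-1$, the admissible radii form an open set on which $r\mapsto C_k(K(r))$ is continuous.
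\item[(c)] The function $r\mapsto r^{1-d}C_{d-1}(K(r))$ is nonincreasing on $(0,\infty)$.
\end{itemize}
\end{lem}

\section{Homogeneous random fractals and statement of the result}\label{sec:model}

Fix $0<r_{\min}<r_{\max}<1$. Let $(f_1,\dots,f_N)$ be a random system of $N\ge2$ similarities of $\R^d$ with ratios $r_i\in[r_{\min},r_{\max}]$, where $\E N<\infty$. We assume that there is a deterministic nonempty bounded open set $O$ such that almost surely
\begin{equation}\label{UOSC}
f(O):=\bigcup_{i=1}^Nf_i(O)\subset O\qquad\text{and}\qquad f_i(O)\cap f_j(O)=\emptyset\ \text{ for } i\ne j .
\end{equation}
Let $(f^n_1,\dots,f^n_{N^n})$, $n\ge1$, be independent copies of this system, the first being the system itself. Denote by $\Sigma_n$ the set of words $\s=\s_1\dots\s_n$ with $1\le\s_j\le N^j$, and let $\Sigma_*:=\bigcup_{n\ge0}\Sigma_n$. For $\s\in\Sigma_n$ let $f_\s:=f^1_{\s_1}\circ\dots\circ f^n_{\s_n}$ and let $r_\s$ be its ratio; the empty word gives the identity. The \emph{homogeneous random fractal} is
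\[
F:=\bigcap_{n\ge1}\bigcup_{\s\in\Sigma_n}f_\s(\co).
\]
The \emph{Uniform Strong Open Set Condition} (USOSC) consists of \eqref{UOSC} and the requirement $\P(F\cap O\ne\emptyset)>0$.

A superscript $(n)$ on a random object means that it is built from the systems number $n+1,n+2,\dots$ instead of $1,2,\dots$. The shifted object has the same law as the original one and is independent of the first $n$ systems. For $\s\in\Sigma_n$ put $F_\s:=f_\s(F^{(n)})\subset f_\s(\co)$. Define $D>0$, the probability measure $\mu$ and its mean $\eta$ by
\[
\E\sum_{i=1}^Nr_i^D=1,\qquad \mu:=\E\sum_{i=1}^Nr_i^D\,\1\{|\ln r_i|\in\cdot\},\qquad \eta:=\E\sum_{i=1}^Nr_i^D|\ln r_i| .
\]

Fix $R>\sqrt2|O|$ and write $\s^-$ for a nonempty word $\s$ without its last letter. Let
\[
\Sigma(r):=\{\s\in\Sigma_*\setminus\Sigma_0:\ Rr_\s\le r<Rr_{\s^-}\},\qquad 0<r<R,
\]
and $\Sigma(r):=\Sigma_0$ for $r\ge R$. Then $F=\bigcup_{i=1}^NF_i=\bigcup_{\s\in\Sigma(r)}F_\s$. With $\alpha:=2R/r_{\min}$ we have, for $0<r<R$,
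\begin{equation}\label{size}
2r<\alpha r_\s\quad\text{for }\s\in\Sigma(r),\qquad\text{and}\qquad \sharp\Sigma(r)\le(\alpha/r)^d .
\end{equation}
The second bound follows from the first by comparing volumes, since the sets $f_\s(O)$, $\s\in\Sigma(r)$, are disjoint subsets of $O$.

Put $Q:=f(O)^c$. The set of \emph{boundary codes} is
\[
\Sigma_b(r):=\{\s\in\Sigma(r):\ F_\s(r)\cap Q(r)\ne\emptyset\}.
\]
Let $H_\s(r)$ be the union of the sets $F_\tau(r)$ with $\tau\in\Sigma(r)\setminus\{\s\}$. For $k\le d-2$ let
\[
M(r):=\max_{\s\in\Sigma_b(r)}r^{-k}\,C_k^{\var}\big(F(r),\partial F_\s(r)\cap\partial H_\s(r)\big),
\]
where $\max\emptyset=0$. For $k\ge d-1$ let $M(r):=0$. Essential limits and suprema refer to Lebesgue measure.

\begin{thm}[{cf.\ \cite[Theorem~3.2]{RWZ23}}]\label{main}
Let $F$ be a homogeneous random fractal with $\E N<\infty$ satisfying USOSC, and let $k\in\{0,\dots,d\}$. If $k\le d-2$, assume in addition:
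\begin{itemize}
\item[(i)] if $d\ge4$, then almost surely almost every $r>0$ is a regular value of $d_F$;
\item[(ii)] $\E\esup_{u\le r\le R}M(r)<\infty$ for every $u\in(0,R)$;
\item[(iii)] for some constant $C$ and almost all $r\in(0,R]$, almost surely $\E[M(r)\mid\sharp\Sigma_b(r)]\le C$.
\end{itemize}
For an arbitrary $L>0$ put
\[
R_{k,L}(r):=\E C_k(F(r))-\E\sum_{i=1}^N\1_{(0,Lr_i]}(r)\,C_k(F_i(r)).
\]
Then the following statements hold.
\begin{itemize}
\item[(I)] If $\mu$ is non-lattice, then
\[
\elim_{\ep\to0}\ep^{D-k}\,\E C_k(F(\ep))=\frac1\eta\int_0^Lr^{D-k-1}R_{k,L}(r)\,dr .
\]
\item[(II)] If $\mu$ is lattice with span $c$, then for almost all $s\in[0,c)$, writing $\ep_m:=e^{-(s+mc)}$,
\[
\lim_{n\to\infty}\ep_n^{D-k}\,\E C_k(F(\ep_n))=\frac c\eta\sum_{m\in\Z:\ \ep_m\le L}\ep_m^{D-k}R_{k,L}(\ep_m).
\]
\item[(III)] In both cases,
\[
\lim_{\delta\to0}\frac1{|\ln\delta|}\int_\delta^1\ep^{D-k}\,\E C_k(F(\ep))\,\frac{d\ep}\ep=\frac1\eta\int_0^Lr^{D-k-1}R_{k,L}(r)\,dr .
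\]
\end{itemize}
\end{thm}

\begin{rem}\label{misprint}
In the arXiv version of \cite{RWZ23}, (II) is printed with the factor $1/\eta$ and with summation over $m\ge0$ for every $L$. Example~\ref{interval} shows that both have to be corrected. Condition (ii) is written there without the factor $r^{-k}$, which makes no difference on $[u,R]$.
\end{rem}

\begin{rem}
In \cite{RWZ23}, regularity of $(r,K)$ means that $\widetilde{K(r)}$ has positive reach and none of its normal cones contains a line. Regular values have this property \cite{Fu85}. Conversely, suppose that $d_K(x)=r>0$ and $x\in P_K(x)$. If $x\in\widetilde{K(r)}$, then $a-x$ is a normal vector at $x$ for each nearest point $a\in K$, because the interior of $B(a,r)$ misses $\widetilde{K(r)}$. Since $0$ is a convex combination of these vectors, the normal cone contains a line. If $x\notin\widetilde{K(r)}$, then $r$ is a local maximum value of $d_K$. There are only countably many such values, each being the maximum of $d_K$ on a rational ball. So for each $K$ the two notions differ for at most countably many $r$. By Fubini's theorem this affects neither the hypotheses nor the conclusions.
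\end{rem}

\section{Proofs}\label{sec:proofs}

Throughout this section the hypotheses of Theorem~\ref{main} are in force. We first reduce the theorem to Proposition~\ref{key}, and then derive that proposition from two lemmas. The reduction uses the following classical result, see \cite[Section~XI.1]{Fe71} and \cite[Section~V.4]{As03}. (The conditions on $g$ imply direct Riemann integrability.)

\begin{renewal}
Let $\mu$ be a probability measure on $(0,\infty)$ with finite mean $\eta$, and let $U:=\sum_{n\ge0}\mu^{*n}$. Let $g:\R\to\R$ be a Borel function which vanishes on a left half-line, is continuous almost everywhere, and satisfies $|g(t)|\le be^{-\vartheta t}$ for all $t$ and some $b,\vartheta>0$. Then $U*g$ is bounded. If $\mu$ is non-lattice, then $U*g(t)\to\frac1\eta\int g$ as $t\to\infty$. If $\mu$ is lattice with span $c$, then $U*g(s+nc)\to\frac c\eta\sum_{m\in\Z}g(s+mc)$ as $n\to\infty$, for every $s$.
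\end{renewal}

For $r>0$ and $t\in\R$ put
\[
X(r):=r^{-k}C_k(F(r)),\qquad Z(t):=e^{-Dt}\,\E X(e^{-t}).
\]
By scaling, $r^{-k}C_k(F_i(r))=X^{(1)}(r/r_i)$.

\begin{prop}\label{key}\leavevmode
\begin{itemize}
\item[(A)] For every $u>0$ we have $\E\sup_{r>u}|X(r)|<\infty$. The function $Z$ is locally bounded and continuous almost everywhere.
\item[(B)] There are $b,\vartheta>0$ and $t_0\in\R$ such that $|Z(t)-\mu*Z(t)|\le be^{-\vartheta t}$ for almost all $t>t_0$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Proposition~\ref{key}]
Let
\[
Z_L:=\1_{[-\ln L,\infty)}Z,\qquad z:=Z_L-\mu*Z_L .
\]
Since $X^{(1)}$ is independent of the first system, we have for $r=e^{-t}$
\begin{equation}\label{conv}
r^D\,\E\sum_{i=1}^N\1\{r\le Lr_i\}\,X^{(1)}(r/r_i)=\E\sum_{i=1}^Nr_i^DZ_L(t-|\ln r_i|)=\mu*Z_L(t),
\end{equation}
all terms being integrable by (A). Hence $z(t)=\1\{r\le L\}\,r^{D-k}R_{k,L}(r)$, and
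\begin{equation}\label{integral}
\int_\R z(t)\,dt=\int_0^Lr^{D-k-1}R_{k,L}(r)\,dr ,
\end{equation}
where absolute convergence follows from the bound below. The support of $\mu$ is a compact subset of $(0,\infty)$. So the series $U*z(t)$ has finitely many nonzero terms, and it telescopes to $Z_L(t)$.

By (A) and Fubini's theorem, for almost every $t$ the function $Z_L$ is continuous at $t-v$ for $\mu$-almost all $v$. Thus $z$ is locally bounded and, by bounded convergence, continuous almost everywhere. For large $t$ it equals $Z-\mu*Z$. After enlarging $b$, (B) therefore gives $|z(t)|\le be^{-\vartheta t}$ for almost all $t\in\R$.

Let $g$ be $z$ truncated at $\pm be^{-\vartheta t}$. Then $g$ satisfies the hypotheses of the Renewal theorem. Outside a null set we have $g=z$ and, by Fubini's theorem, $U*g=U*z=Z_L$. This proves (I). It also proves (II), since $s+c\Z$ avoids the null set for almost all $s$.

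The average in (III) is $T^{-1}\int_0^TZ(t)\,dt$ with $T=|\ln\delta|$, and $Z$ is essentially bounded on $[0,\infty)$. In the non-lattice case (III) thus follows from (I). In the lattice case, integrating (II) over $s\in[0,c)$ gives $c^{-1}\int_{nc}^{(n+1)c}Z\to\eta^{-1}\int z$, and (III) follows in view of \eqref{integral}.
\end{proof}

The first lemma bounds the defect of additivity in terms of
\[
Y(r):=(\gamma+M(r))\,\sharp\Sigma_b(r).
\]
Note that $Y(r)\le\gamma$ for $r\ge R$.

\begin{lem}\label{defect}
Almost surely, for almost all $r>0$,
\[
\Big|X(r)-\sum_{i=1}^NX^{(1)}(r/r_i)\Big|\le Y(r)+\sum_{i=1}^NY^{(1)}(r/r_i).
\]
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{layer}
C_k^{\var}(F(r),Q(r))\le r^kY(r),\qquad r>0 .
\end{equation}
We may assume that $r$ is admissible for $F$. The sets $F_\s(r)$, $\s\in\Sigma_b(r)$, cover $F(r)\cap Q(r)$, so it suffices to bound the mass of each by $(\gamma+M(r))r^k$. Lemma~\ref{geom}(a) applies to $F_\s$, since $r\ge Rr_\s>\sqrt2|F_\s|$. For $k\ge d-1$ we get $C_k(F(r),F_\s(r))\le C_k(F_\s(r))\le\gamma r^k$, using $\partial F(r)\cap F_\s(r)\subset\partial F_\s(r)$ if $k=d-1$. Let $k\le d-2$. Outside the closed set $H_\s(r)$ the sets $F(r)$ and $F_\s(r)$ agree, so by locality this part has mass at most $\gamma r^k$. The remaining mass is carried by
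\[
\partial F(r)\cap F_\s(r)\cap H_\s(r)\subset\partial F_\s(r)\cap\partial H_\s(r)
\]
and is at most $M(r)r^k$. This proves \eqref{layer}.

By (i) or Fu's theorem, applied to $F$ and $F^{(1)}$, almost surely almost every $r$ is admissible for $F,F_1,\dots,F_N$. Fix such an $r$ and consider the disjoint open sets
\[
G_i:=\{x:\ B(x,r)\subset f_i(O)\}.
\]
For $j\ne i$ the set $F_j\subset f_j(\co)$ misses $f_i(O)$, so $F(r)\cap G_i=F_i(r)\cap G_i$. By locality the masses of the sets $G_i$ cancel:
\[
C_k(F(r))-\sum_iC_k(F_i(r))=C_k\Big(F(r),\bigcap_iG_i^c\Big)-\sum_iC_k(F_i(r),G_i^c).
\]
A ball contained in $f(O)$ is connected and hence lies in a single $f_i(O)$. Therefore $\bigcap_iG_i^c\subset Q(r)$. Moreover, $f_i^{-1}(G_i^c)=(O^c)(r/r_i)\subset Q^{(1)}(r/r_i)$. The assertion now follows from scaling and \eqref{layer}, used for $F$ and for $F^{(1)}$.
\end{proof}

The second lemma is the only place where the condition $\P(F\cap O\ne\emptyset)>0$ enters.

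\begin{lem}\label{count}
There is $\beta\in(0,D)$ such that $\E\sup_{0<r<R}r^\beta\,\sharp\Sigma_b(r)<\infty$.
\end{lem}

\begin{proof}
With $\alpha$ as in \eqref{size} and $\beta\ge0$, let
\[
\Lambda:=\{\s\in\Sigma_*:\ \dist(f_\s(\co),O^c)\le\alpha r_\s\},\qquad q_n(\beta):=\E\sum_{\s\in\Lambda\cap\Sigma_n}r_\s^\beta\le(\E N)^n .
\]
Suppose that $\s\tau\in\Lambda$, where $\s\in\Sigma_n$. Then $\s\in\Lambda$, since $f_{\s\tau}(\co)\subset f_\s(\co)$ and $r_{\s\tau}\le r_\s$. Also, $O^c\subset f_\s(O^c)$ gives $\dist(f_{\s\tau}(\co),f_\s(O^c))\le\alpha r_{\s\tau}$, and applying $f_\s^{-1}$ we find $\tau\in\Lambda^{(n)}$. As $\Lambda\cap\Sigma_n$ depends only on the first $n$ systems, independence yields
\begin{equation}\label{submult}
q_{n+m}(\beta)\le q_n(\beta)\,q_m(\beta).
\end{equation}

If $\Sigma_m\subset\Lambda$, then every point of $F$ is within distance $(\alpha+|O|)r_{\max}^m$ of $O^c$. By USOSC this cannot hold almost surely for all $m$. Hence, for some $m\ge1$,
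\[
q_m(D)<\E\sum_{\s\in\Sigma_m}r_\s^D=1 .
\]
By continuity, $q_m(\beta)<1$ for some $\beta\in(0,D)$. Then \eqref{submult} shows that $W:=\sum_{\s\in\Lambda}r_\s^\beta$ has finite expectation $\sum_nq_n(\beta)$.

Now let $0<r<R$ and $\s=i\tau\in\Sigma_b(r)$, where $i$ is the first letter. Since $Q\subset f_i(O^c)$, \eqref{size} gives
\[
\dist(f_\s(\co),f_i(O^c))\le\dist(F_\s,Q)\le2r<\alpha r_\s .
\]
Applying $f_i^{-1}$ we get $\tau\in\Lambda^{(1)}$. Furthermore, $r<\alpha r_\s\le\alpha r^{(1)}_\tau$. Summing over $\s$ yields $r^\beta\,\sharp\Sigma_b(r)\le\alpha^\beta NW^{(1)}$. The right side does not depend on $r$ and has expectation $\alpha^\beta\,\E N\,\E W<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
(A) Write $\|X\|_u:=\E\esup_{r>u}|X(r)|$, and likewise for $Y$. By (ii) and \eqref{size}, $\|Y\|_u<\infty$ for every $u>0$. Lemma~\ref{defect} and independence give
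\[
\|X\|_u\le\E N\,\|X\|_{u/r_{\max}}+(1+\E N)\,\|Y\|_u .
\]
For $u\ge R$ we have $\|X\|_u\le\gamma$ by Lemma~\ref{geom}(a). Finitely many iterations therefore show that $\|X\|_u<\infty$ for every $u>0$.

By Lemma~\ref{geom}(b) and (c), $X$ is continuous on an open set and zero outside it if $k\ne d-1$, and monotone if $k=d-1$. In both cases the essential supremum of $|X|$ on $(u,\infty)$ equals its supremum. This gives the first claim and the local boundedness of $Z$. If $k=d-1$, then $\E X$ is monotone, hence continuous almost everywhere. Otherwise, by Fubini's theorem, almost every $r$ is almost surely admissible for $F$, and at such $r$ the function $\E X$ is continuous by dominated convergence.

(B) Conditioning on $\sharp\Sigma_b(r)$ and using (iii) and Lemma~\ref{count}, we find a constant $b'$ with
\[
\E Y(r)\le(\gamma+C)\,\E\,\sharp\Sigma_b(r)\le b'r^{-\beta}
\]
for all $r\in(0,R)$ outside a null set. (Here $C=0$ if $k\ge d-1$.) By Fubini's theorem, for almost every $r<Rr_{\min}$ the numbers $r/r_i\in(r,R)$ almost surely avoid this null set. Take expectations in Lemma~\ref{defect}, multiply by $r^D$, and use \eqref{conv} without the cut-off, i.e.\ with $L=\infty$. For almost all $r=e^{-t}<Rr_{\min}$ this gives
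\[
|Z(t)-\mu*Z(t)|\le(1+\E N)\,b'\,r^{D-\beta},
\]
which is (B) with $\vartheta=D-\beta$.
\end{proof}

\section{A sufficient condition and an example}\label{sec:ex}

The curvature bound in Theorem~\ref{special} is the following: for some constant $C'$, almost surely, for almost all $r>0$ and all distinct $\s,\tau\in\Sigma(r)$,
\begin{equation}\label{strong}
C_k^{\var}\big(F(r),F_\s(r)\cap F_\tau(r)\big)\le C'r^k .
\end{equation}
Since $F_\s\subset f_\s(\co)$, it is implied by the bound assumed in \cite[Theorem~1.1]{RWZ23}, where $R=2|O|$.

\begin{proof}[Proof of Theorem~\ref{special}]
We use the volume argument of \cite[Section~5]{RWZ23}. Let $r<R$ and $\s\in\Sigma(r)$. The sets $f_\tau(O)$, $\tau\in\Sigma(r)$, are disjoint, of diameter at most $r$ and of volume at least $(r/\alpha)^d\Ld(O)$. Those for which $F_\tau(r)$ meets $F_\s(r)$ lie in one ball of radius $4r$, so their number is bounded by a constant. By \eqref{strong}, $M$ is essentially bounded by a constant. Thus (ii) and (iii) hold, and Theorem~\ref{main} applies with $L=1$.
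\end{proof}

\begin{ex}\label{interval}
Let $d=k=1$, $f_1(x)=x/2$, $f_2(x)=(x+1)/2$ and $O=(0,1)$. Then $F=[0,1]$, $D=1$ and $c=\eta=\ln2$. Since $C_1(F(r))=1+2r$, the limit in (II) is $1$. We have $R_{1,L}(r)=-2r$ for $r\le L/2$ and $R_{1,L}(r)=1+2r$ for $r>L/2$. If $\rho$ is the unique term of $(\ep_m)_{m\in\Z}$ in $(L/2,L]$, then the right side of (II) is
\[
1+2\rho-2\rho\sum_{j\ge1}2^{-j}=1,
\]
as it should be. The version described in Remark~\ref{misprint} would give $1/\ln2$ for $L=1$ and $-4e^{-s}/\ln2$ for $L=2$.
\end{ex}

\section{Appendix}

Here we prove Lemma~\ref{geom}. Let $K$ be nonempty and compact, and put $A_r:=\{d_K\ge r\}$.

\begin{lem}\label{reach}
Let $r,h>0$ and suppose that
\begin{equation}\label{hreg}
\dist(x,P_K(x))\ge h\quad\text{whenever } d_K(x)=r .
\end{equation}
Then $d_K$ has no local maximum at level $r$, so that $\widetilde{K(r)}=A_r$, and $\reach A_r\ge h$.
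\end{lem}

\begin{proof}
Let $d_K(x)=r$ and $P:=P_K(x)-x$. If a vector $u$ satisfies $\langle u,p\rangle<0$ for all $p\in P$, then
\begin{equation}\label{ascent}
d_K(x+tu)>r\quad\text{for all small } t>0 .
\end{equation}
Indeed, the points $a\in K$ with $\langle u,a-x\rangle<0$ satisfy $|x+tu-a|>|x-a|\ge r$, and the other points of $K$ form a compact set at distance greater than $r$ from $x$. Such a vector $u$ exists because $0\notin P$. This proves the first assertion.

Now let $0<d_{A_r}(y)<h$ and let $x$ be a point of $A_r$ nearest to $y$. Then $d_K(x)=r$, and we define $P$ as above. The ray $\{t(y-x):t\ge0\}$ meets $P$. Otherwise, separation gives a vector $u$ with $\max_{p\in P}\langle u,p\rangle<0\le\langle u,y-x\rangle$, and a small perturbation of $u$ makes both inequalities strict. For small $t>0$ the point $x+tu$ would then be closer to $y$ than $x$, and it lies in $A_r$ by \eqref{ascent}, a contradiction. Thus $y-x=\lambda p$ with $p\in P$, and $0<\lambda<1$ because $|p|\ge h$.

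Let $x'\in A_r$. Every point $a\in K$ nearest to $x$ satisfies $|x'-a|\ge|x-a|$, that is, $2\langle a-x,x'-x\rangle\le|x'-x|^2$. By convexity the same holds with $p$ in place of $a-x$. Hence
\[
|x'-y|^2-|x-y|^2=|x'-x|^2-2\lambda\langle p,x'-x\rangle\ge(1-\lambda)|x'-x|^2 ,
\]
so $x$ is the only point of $A_r$ nearest to $y$.
\end{proof}

Under \eqref{hreg} we may therefore evaluate \eqref{steiner} for $A_r$ at $t_j:=jh/(d+1)$, $j=1,\dots,d$. Solving the resulting Vandermonde system gives
\begin{equation}\label{inversion}
C_k(K(r),\cdot)=h^{k-d}\sum_{j=1}^db_{kj}\,V_{t_j}(A_r,\cdot),\qquad k=0,\dots,d-1,
\end{equation}
with coefficients $b_{kj}$ depending only on $d$.

\begin{proof}[Proof of Lemma~\ref{geom}]
(a) If $d_K(x)=r>\sqrt2|K|$, then $\dist(x,\conv K)\ge r-|K|\ge r/4$. So \eqref{hreg} holds with $h=r/4$. Each $V_{t_j}(A_r,\cdot)$ is a nonnegative measure of mass at most $\Ld(K(r))\le\kappa_d(2r)^d$. Now \eqref{inversion} gives the claim for $k\le d-1$, and the last inequality gives it for $k=d$.

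(b) A level set $\{d_A=t\}$, $t>0$, of a distance function is Lebesgue null. Indeed, it has no density points, since each of its points lies on the boundary of an open ball disjoint from it. This settles $k=d$.

Let $k\le d-2$ and let $r_0$ be a regular value. Then \eqref{hreg} holds with one $h>0$ for all $r$ near $r_0$. If not, there are points $x_n$ and $p_n\in P_K(x_n)$ with $d_K(x_n)\to r_0$ and $|x_n-p_n|\to0$. Write $p_n$ as a convex combination of $d+1$ points of $K$ nearest to $x_n$. Along a subsequence these points, the coefficients and $x_n$ all converge. The limit $x$ of $x_n$ satisfies $d_K(x)=r_0$ and $x\in P_K(x)$, a contradiction.

So the regular values form an open set. By \eqref{inversion} it remains to prove, for fixed $t\in(0,h)$, the continuity at $r_0$ of
\begin{equation}\label{shell}
r\mapsto V_t(A_r,\R^d)=\Ld\{y:\ d_K(y)<r\le m_t(y)\},\qquad m_t(y):=\max_{B(y,t)}d_K .
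\end{equation}
By dominated convergence it suffices that $\{d_K=r_0\}$ and $\{m_t=r_0\}$ be null sets. For the first this was shown above. If $m_t(y)=r_0$, then $B(y,t)$ meets $A_{r_0}$ but its interior does not, because $d_K$ has no local maximum at level $r_0$. Hence the second set is contained in the null set $\{d_{A_{r_0}}=t\}$.

(c) We use Kneser's contraction argument \cite{Kn51}. Let $0<\lambda<1$. For each $x\in\partial K(r)$ choose a nearest point $a_x\in K$ and put $Tx:=\lambda x+(1-\lambda)a_x$. On the segment $[a_x,x]$ the function $d_K$ is the distance to $a_x$, so $Tx\in\partial K(\lambda r)$. Adding the inequalities $|x-a_x|^2\le|x-a_y|^2$ and $|y-a_y|^2\le|y-a_x|^2$ gives $\langle a_x-a_y,x-y\rangle\ge0$, whence $|Tx-Ty|\ge\lambda|x-y|$. Thus $\partial K(r)$ is the image of a subset of $\partial K(\lambda r)$ under a $\lambda^{-1}$-Lipschitz map, and
\[
\Hd(\partial K(r))\le\lambda^{1-d}\,\Hd(\partial K(\lambda r)).\qedhere
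\]
\end{proof}

Formula \eqref{inversion} also yields the joint measurability in the radius and the sample point which Theorem~\ref{main} presupposes. The compactness argument in (b) is unchanged if $K$ varies in the Hausdorff metric. So the pairs $(r,K)$ with $r$ regular form an open set, on which \eqref{inversion} holds locally with a fixed $h$. Since $d_{A_r}(y)\le t$ means $r\le m_t(y)$, the function $d_{A_r}(y)$ is Borel in $(r,K,y)$. So is $\Pi_{A_r}y=y-\frac12\nabla d_{A_r}^2(y)$ where $0<d_{A_r}(y)<h$. By Fubini's theorem the $V_{t_j}(A_r,\cdot)$ are measurable kernels, and hence so are $C_k(K(r),\cdot)$ and its variation. This covers $X$ and $M$ for $k\le d-2$; in $M$ the boundary signs may be dropped, as the measure is carried by $\partial F(r)$. For $k\ge d-1$ one only needs the standard fact that volume and boundary area are Borel functions of a compact set \cite{Za82}.

\end{document}
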